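\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\nolinenumbers
\hideLIPIcs
\theoremstyle{definition}
\newtheorem{invariant}{Invariant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\reach}{\operatorname{reach}}

\title{Dynamic Connectivity for Squares of Arbitrary Size in $\widetilde{O}(\sqrt n)$ Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Connectivity in geometric intersection graphs is a central application of dynamic quadtrees.
For axis-aligned squares, quadtree-based structures pay for the ratio between the largest and the smallest square, which is unbounded for real-valued input.
The best previous update time that ignores this ratio is $\Ot(n^{2/3})$ amortised. It comes with $\Ot(n^{1/3})$ query time and no test for whether the whole graph is connected.
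We give a deterministic Real-RAM structure for arbitrary squares with $O(\sqrt n\log^2 n)$ worst-case update time and $O(\log n)$ query time.
With a further polylogarithmic factor, it also maintains the number of components.
For the latter task the exponent $1/2$ is optimal under the OMv hypothesis.
For cubes in $\R^3$, we show that standard hypotheses rule out every exponent below~$1$.
\end{abstract}

\subparagraph{AI statement.}
This paper was written by an AI system. Its proofs have not been refereed.

\section{Introduction}

Let $S$ be a set of $n$ axis-aligned squares that changes by insertions and deletions.
Its \emph{intersection graph} $G(S)$ joins two squares whenever they share a point.
A \emph{pair query} asks whether two given squares lie in the same component of $G(S)$.
A \emph{global query} asks for the number of components, or just whether there is only one.
A single update can merge or separate $\Theta(n)$ components, so even a spanning forest is too expensive to store explicitly.

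\subparagraph{The Real-RAM.}
We allow arbitrary real coordinates, with constant-time arithmetic and comparisons but no rounding.
De Berg, Conradi, van der Hoog and Rotenberg~\cite{source} recently examined which applications of dynamic quadtrees hold in this model.
They found that the quadtree-based connectivity structures either fix the range of object sizes or leave a quadtree operation unspecified, and they left the unrestricted case open.

\subparagraph{Earlier structures.}
Previous work falls into three groups. We write $\Ot$ to hide polylogarithmic factors.
\begin{enumerate}
\item \emph{Quadtrees.}
For disks with radii in $[1,\Psi]$, Baumann et al.~\cite{Baumann} support pair queries with $O(\Psi\log^4n)$ expected amortised update time.
For squares, van der Hoog, Nusser, Rotenberg and Staals~\cite{Hoog} obtain $O(\psi\log^4n+\log^6n)$ amortised time, where $\psi$ is the current ratio between the largest and smallest side length.
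These bounds exceed $n$ once the ratio does.

\item \emph{Subgraph connectivity.}
Chan~\cite{Chan} reduced the problem for boxes to switching vertices of a graph on and off.
Chan, P\u{a}tra\c{s}cu and Roditty~\cite{CPR} improved this approach to $\Ot(n^{2/3})$ amortised update time and $\Ot(n^{1/3})$ time per pair query.
We know of no better published size-independent update time for squares.
The approach does not support global queries.

\item \emph{Equivalence classes of components.}
Afshani and Chan~\cite{AC} obtain constant query time for rectangles with $\Ot(n^{10/11})$ amortised update time.
Chan and Huang~\cite{CH} obtain $\Ot(n^{4/5})$ for axis-aligned segments and $O(n^{7/8+\varepsilon})$ for disks.
These structures do support global queries.
\end{enumerate}

\subparagraph{Contribution.}
We maintain arbitrary squares in $O(\sqrt n\log^2n)$ time per update and answer pair queries in $O(\log n)$ time.
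In $\Ot(\sqrt n)$ time per update, we also maintain the number of components (Theorem~\ref{thm:main}).
The bounds are deterministic and worst-case, and they hold on a Real-RAM without a bounding box.

Under the OMv hypothesis, global queries require $n^{1/2-o(1)}$ time per operation (Theorem~\ref{thm:lower}), so the exponent of this problem is exactly $1/2$.
The result is specific to the plane: for cubes in $\R^3$, we prove conditional lower bounds of $n^{1-o(1)}$ (Theorem~\ref{thm:cubes}).
We do not prove that $\sqrt n$ is necessary when only pair queries are asked.
Our constants are also very large, as is the exponent of the logarithm for global queries.

\subparagraph{Technique.}
We cut the plane recursively into $O(\sqrt n)$ cells of constant complexity.
Each cut crosses only $O(\sqrt n)$ cliques of squares.
A square may meet all cells, but in all except $O(\log n)$ of them it acts like a constant number of halfplanes.
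Whether a component meets these halfplanes depends only on a few of its extreme coordinates.
We can therefore merge arbitrarily many components of a cell with a few binary searches.

Several ingredients are known.
Square separators are due to Smith and Wormald~\cite{SW}, and clique-based separators to de Berg et al.~\cite{BBKMZ}.
Chan and Huang~\cite{CH} already use the former in their structure for disks.
Alternating between cuts that reduce size and cuts that reduce boundary is standard~\cite{Frederickson,BBD}.
Recomputing summaries along a separator tree follows Eppstein et al.~\cite{EGIS}, and cells in which most boxes have a trivial shape appear in the work of Overmars and Yap~\cite{OY}.
What is new is one tree that has both small separators and this halfplane property, together with the implicit representation of components that it permits.

\subparagraph{Organisation and preliminaries.}
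Section~\ref{sec:lower} proves the planar lower bound.
Section~\ref{sec:tree} builds the tree, and Section~\ref{sec:components} uses it to maintain components.
Section~\ref{sec:extensions} treats other shapes and three dimensions.
All squares and cubes are closed, axis-aligned and of positive size, and $|\sigma|$ is the side length of $\sigma$.
Deletions and queries receive pointers to the squares concerned.
A tree node is \emph{at or above} $v$ if it is $v$ or an ancestor of $v$, and \emph{strictly below} $v$ if it is a proper descendant of $v$.

\section{A lower bound for global queries}\label{sec:lower}

In the OMv problem, we are given a Boolean $N\times N$ matrix $M$ and then $N$ Boolean vectors $x$, one at a time.
Each Boolean product $Mx$ must be reported before the next vector arrives.
The \emph{OMv hypothesis}~\cite{HKNS} states that this cannot be done in $O(N^{3-\delta})$ total time for any $\delta>0$.
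The layout below is the one that Dallant and Iacono~\cite{DI} use for marking points by squares. We only add that the marking squares are connected.

\begin{theorem}\label{thm:lower}
Assume the OMv hypothesis and let $\delta>0$.
No data structure can update a set of at most $n$ squares, and test whether $G(S)$ is connected, in $O(n^{1/2-\delta})$ amortised time per operation.
This holds even for integer coordinates of magnitude $O(n)$.
\end{theorem}

\begin{proof}
Let $N\geq2$.
For each entry $M_{ij}=1$, insert a unit square centred at $(10Nj,3i)$.
These squares are pairwise disjoint.
For $0\leq j\leq N$, let $\gamma_j$ be the square of side $8N$ centred at $(10Nj,0)$.
It meets exactly the unit squares of column $j$.
We keep $\gamma_0$ in $S$ throughout.

When a vector $x$ arrives, we use at most $N$ updates to ensure that $\gamma_j\in S$ if and only if $x_j=0$, for $j\geq1$.
For each row $i$ in turn, we insert two squares with horizontal range $[-5N,10N^2+5N]$.
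One has its bottom side at height $3i+2$, and the other has its top side at height $3i-2$.
Both meet every $\gamma_j$, so all the large squares lie in one component.
Together, the two new squares meet exactly the unit squares outside row $i$.
Hence $G(S)$ is disconnected if and only if $M_{ij}=x_j=1$ for some $j$.
One query gives $(Mx)_i$, and we delete the two squares again.

We perform $O(N^2)$ operations with $n=\Theta(N^2)$, which would take $O(N^{3-2\delta})$ time.
Scaling by two makes all coordinates integers.
\end{proof}

\subsection{Why not use a standard tree?}

The instance above also shows what a matching upper bound has to handle.

\subparagraph*{(1) Cuts that cross many squares.}
A side of a square meets few cells of a kd-tree.
However, one kd-tree cut can pass through a row of $\Theta(n)$ disjoint squares, and then the connectivity across the cut has no short description.

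\subparagraph*{(2) Squares that cross many cells.}
Separators avoid such cuts.
But if they split the instance above into its columns, then the side of one large square crosses every part.
We then have only polylogarithmic time for each part, although it holds $\sqrt n$ components.

We accept problem (2) and design the cells so that polylogarithmic time is enough.

\section{A new separator tree}\label{sec:tree}

\begin{definition}[Cells]
The plane is a \emph{cell}.
Let $C$ be a cell, and let $Z$ be a square with no side on the supporting line of an edge of $C$.
\emph{Cutting $C$ along $Z$} creates the two cells $C\cap Z$ and $C\setminus\operatorname{int}Z$.
We call $C\cap\partial Z$ the \emph{cut}.
\end{definition}

The condition on $Z$ ensures that $\partial Z$ and $\partial C$ meet only in proper crossings.
By induction, a cell is the closure of its interior, and its boundary consists of disjoint simple rectilinear polygons.
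A cell may be unbounded or disconnected.
Each of its edges was created as part of a side of one cutting square, which we call the \emph{owner} of the edge.

The supporting lines of the edges of $C$ divide the plane into closed, possibly unbounded rectangles.
Those contained in $C$ are the \emph{tiles} of $C$, and their union is $C$.

\begin{definition}[Separator tree]
A \emph{separator tree} is a binary tree in which each node $v$ has a cell $C_v$.
The root cell is the plane, and the cells of the children of $v$ arise by cutting $C_v$ along a square $Z_v$.
\end{definition}

\subparagraph{The home of a square.}
A square $\sigma\subseteq C_v$ that avoids the cut of $v$ lies in one child cell and is disjoint from the other.
Starting at the root, we follow such children until $\sigma$ meets a cut or we reach a leaf.
The node where we stop is the \emph{home} of $\sigma$.
This gives the following facts.

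\begin{observation}\label{obs:home}
If $\sigma$ meets $C_v$, then its home is at or above $v$, or strictly below $v$.
If its home is $v$ or strictly below $v$, then $\sigma\subseteq C_v$.
If $\sigma$ meets both child cells of $v$, then its home is at or above $v$.
\end{observation}

\subsection{Properties of the tree}

We maintain two invariants for an absolute constant $V$, which we fix in Section~\ref{sec:build}.

\begin{invariant}[Few vertices]\label{inv:vertices}
Every cell has at most $V$ vertices, and hence at most $V$ edges.
\end{invariant}

\begin{invariant}[No narrow corridors]\label{inv:corridors}
Let $e,e'$ be parallel edges of a cell that lie on distinct lines.
If their projections onto a parallel axis share an interval of length $\ell$, then the two lines are at distance at least $\ell/(32V)$.
\end{invariant}

Let $k=34V^3-1$.
The \emph{markers} of a square $\sigma$ are the $(k+1)^2$ vertices of the grid that divides $\sigma$ into $k\times k$ equal squares. They include its corners.
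We call $\sigma$ \emph{local} to $v$ if $C_v$ contains a marker of $\sigma$.
A square is local to an internal node exactly when it is local to one of its children.

\subparagraph{Coinciding markers.}
Before building the tree, we move every side of the $t$th input square outwards by $t\epsilon$, for an infinitesimal $\epsilon>0$.
Since squares are closed, this does not change which squares intersect.
All coordinates that we compute have the form $\alpha+\beta\epsilon$, and we compare them lexicographically.
Any finite run agrees with a run for a small real $\epsilon$.
As $k$ is odd, no marker is the centre of its square, so corresponding markers of different squares become distinct.
Thus at most $(k+1)^2$ markers coincide.

\begin{theorem}[Separator tree]\label{thm:tree}
Given a set $S_0$ of $n$ squares, perturbed as above, we can compute in $O(n\log^2n)$ time a separator tree and a partition of $S_0$ into \emph{cliques} such that:
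\begin{enumerate}[label=(T\arabic*),noitemsep]
\item The tree has $O(\sqrt n)$ nodes and height $O(\log n)$. Every cell has $O(1)$ tiles.
\item Every leaf has $O(\sqrt n)$ local squares from $S_0$. Any square is local to $O(1)$ leaves.
\item The squares of a clique have a common point and a common home. On any root-to-leaf path, $O(\sqrt n)$ cliques have their home.
\item Let $\sigma$ be any square that is not local to $v$ and meets a tile $R$ of $C_v$. Then $\sigma\cap R=h\cap R$ for one of the four closed halfplanes $h$ that define $\sigma$.
\end{enumerate}
\end{theorem}

The rest of this section proves the theorem.

\subsection{Cutting a cell}

\begin{lemma}[Cutting square]\label{lem:cut}
Let $W$ be a multiset of $w$ points, each of multiplicity less than $w/50$, and let $X$ be a finite point set.
Let $a_1,a_2,\lambda$ be positive integers.
Let $A_i$ be a set of at most $a_i^2$ squares for $i=1,2$, and let $\Lambda$ be a set of at most $\lambda$ axis-parallel lines.
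In $O(N\log N)$ time, where $N$ is the size of the input, we can find a square $Z$ such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item At least $w/50$ points of $W$ lie in the interior of $Z$, at least $w/2$ lie outside $Z$, and no point of $X$ lies on $\partial Z$.
\item For $i=1,2$, at most $4a_i$ squares $\sigma\in A_i$ with $|\sigma|\leq|Z|/(4a_i)$ meet $\partial Z$.
\item Each side of $Z$ is at distance at least $|Z|/(32\lambda)$ from every parallel line in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z(z,r)$ for the square with centre $z$ and side $2r$.
We choose the centre first and the size second.

\subparagraph*{The centre.}
We use a quantile grid, as in~\cite{HM}.
Let $m=\lceil w/50\rceil$.
Draw a vertical line through every $m$th point of $W$ in $x$-order, and a horizontal line through every $m$th point in $y$-order.
There are at most $50^2$ crossings, and every square with at least $m$ points of $W$ contains one.
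For each crossing, compute the smallest $r$ for which the square of side $2r$ around it contains at least $m$ points.
Let $z$ be the crossing with the smallest value, and call this value $s$.
The bound on multiplicities gives $s>0$.

A square of side less than $s$ contains at most $m-1$ points, since otherwise a crossing inside it would beat $z$.
We can cover $Z(z,2s)$ by $25$ squares of side $4s/5$, so it contains at most $25(m-1)\leq w/2$ points.
Thus $Z(z,\rho)$ satisfies both counts in~(i) for every $\rho\in(s,2s)$.

\subparagraph*{The size.}
Let $f_i(\rho)$ count the squares in $A_i$ of side at most $s/a_i$ that meet $\partial Z(z,\rho)$.
A square $\sigma$ meets $\partial Z(z,\rho)$ for an interval of values $\rho$ of length at most $|\sigma|$.
The integral of $f_i$ is therefore at most $a_is$, and $f_i(\rho)>4a_i$ holds on a set of measure at most $s/4$.
We discard these values for $i=1,2$.
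For each line of $\Lambda$, at distance $t$ from $z$, we also discard the values with $|\rho-t|<s/(8\lambda)$.
These have total measure at most $s/4$.
Finally, we discard the finitely many values that put a point of $X$ on the boundary.

A subset of $(s,2s)$ of measure at least $s/4$ remains.
We sort all interval endpoints, scan them, and take the midpoint $\rho$ of a remaining interval.
Since $|Z(z,\rho)|<4s$, this square satisfies~(ii) and~(iii).
\end{proof}

\subsection{Building the tree}\label{sec:build}

Consider a node whose cell $C$ has $c$ vertices and contains $\mu$ markers of $S_0$, counted with multiplicity.
The node is a leaf if $\mu\leq L$, where $L=50(k+1)^2\lceil\sqrt n\rceil$.
Otherwise we cut $C$ along the square from Lemma~\ref{lem:cut}, with the following input.
\begin{itemize}[nolistsep]
\item If $c\leq V/2$, then $W$ consists of the markers in $C$, and we speak of a \emph{marker cut}.
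Otherwise $W$ consists of the vertices of $C$, and we speak of a \emph{vertex cut}.
\item The set $X$ consists of the markers in $C$. Hence each marker passes to exactly one child.
\item The set $\Lambda$ consists of the supporting lines of the edges of $C$, and $\lambda=V$.
\item The set $A_1$ consists of the squares of $S_0$ that lie in $C$ and avoid the cuts of all proper ancestors, and $a_1=\lceil\sqrt\mu\rceil$.
\item An owner of an edge of $C$ either contains $C$ or has its interior disjoint from $C$. In the second case we call it a \emph{hole}.
The set $A_2$ consists of the holes, and $a_2=\lceil\sqrt{c+1}\rceil$.
\end{itemize}
The condition on multiplicities holds by the choice of $L$, provided that $V\geq100$.
The integer square roots can be found by counting.

\begin{lemma}\label{lem:invariants}
If $V$ is a sufficiently large constant, then all cells satisfy Invariants~\ref{inv:vertices} and~\ref{inv:corridors}.
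Moreover, both children of a vertex cut have fewer vertices than their parent.
\end{lemma}

\begin{proof}
Suppose that we cut $C$ along $Z$.
A new vertex is a corner of $Z$ or a crossing of $\partial Z$ with an edge of $C$.
We count the crossings according to the owner of that edge.

\emph{Case 1: the owner contains $C$.}
All such edges lie on the boundary of one rectangle, namely the intersection of these owners.
They give at most $8$ crossings.

\emph{Case 2: the owner is a hole of side at most $|Z|/(4a_2)$.}
By Lemma~\ref{lem:cut}(ii), at most $4a_2$ such holes meet $\partial Z$.
They give at most $32a_2$ crossings.

\emph{Case 3: the owner is a larger hole $H$.}
On one side of the crossing, $\partial Z$ enters the interior of $H$.
It stays there until it has travelled distance $|H|$ or has passed a corner of $Z$.
The crossing is thus an endpoint of a maximal arc of $\partial Z\setminus C$ that is longer than $|Z|/(4a_2)$ or contains a corner.
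There are at most $16a_2+4$ such arcs, and so at most $32a_2+8$ crossings.

In total there are at most $g(c)=64\lceil\sqrt{c+1}\rceil+20$ new vertices.
Fix an even $V\geq100$ such that $g(c)<c/50$ for all $c\geq V/2$.
After a marker cut, a child has at most $V/2+g(V/2)\leq V$ vertices.
After a vertex cut, it has at most $49c/50+g(c)<c$ vertices by Lemma~\ref{lem:cut}(i).

\subparagraph*{No narrow corridors.}
Let $e,e'$ and $\ell$ be as in Invariant~\ref{inv:corridors}.
If both edges have the same owner $Z$, then their lines are at distance $|Z|\geq\ell$.
Otherwise, suppose that the owner $Z$ of $e$ was chosen later.
At that time, the supporting line of $e'$ was in $\Lambda$.
By Lemma~\ref{lem:cut}(iii), the distance is at least $|Z|/(32V)\geq\ell/(32V)$.
\end{proof}

\subparagraph*{Property (T1).}
Each child of a marker cut receives between $\mu/50$ and $49\mu/50$ markers.
By Lemma~\ref{lem:invariants}, a path contains at most $V$ consecutive vertex cuts.
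Hence $\mu$ drops by a constant factor every $O(1)$ levels, and the height is $O(\log n)$.
Both children of a marker cut have at least $L/50$ markers.
By induction, a subtree with $\mu$ markers therefore has at most $\max\{0,50\mu/L-1\}$ marker cuts.
This gives $O(\sqrt n)$ marker cuts in total.
Every node is within $O(1)$ levels below the root or a marker cut, so there are $O(\sqrt n)$ nodes.
Invariant~\ref{inv:vertices} bounds the number of tiles.
Each level takes $O(n\log n)$ time to build.

\subparagraph*{Property (T2).}
A leaf contains at most $L=O(\sqrt n)$ markers of $S_0$.
Leaf cells have disjoint interiors, and a cell that contains a point also contains a small quadrant at that point.
Thus a marker of any square lies in at most four leaf cells.

\subparagraph*{Property (T3).}
At an internal node $v$, place $16a_1$ equally spaced points on $\partial Z_v$, including its corners.
A square of side more than $|Z_v|/(4a_1)$ that meets $\partial Z_v$ contains one of them, and we can find one by binary search.
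We group the squares of this size with home $v$ according to that point.
By Lemma~\ref{lem:cut}(ii), at most $4a_1$ other squares have home $v$, and each forms its own clique.
So $v$ is the home of $O(\sqrt\mu)$ cliques.
At a leaf, each of the $O(\sqrt n)$ squares with that home forms its own clique.
Since $\mu$ decreases geometrically along a path, these numbers sum to $O(\sqrt n)$.

\subsection{Non-local squares are halfplanes}

It remains to prove (T4).
Let $\sigma=[x_1,x_2]\times[y_1,y_2]$ have no marker in the cell $C$, and suppose that it meets the tile $R=I\times J$.
As $R$ contains no corner of $\sigma$, either $I$ avoids $\{x_1,x_2\}$ or $J$ avoids $\{y_1,y_2\}$.
By symmetry we assume the former, so $I\subseteq(x_1,x_2)$.
If $y_2\notin J$, then $\sigma\cap R=R\cap\{y\geq y_1\}$.
If $y_1\notin J$, then $\sigma\cap R=R\cap\{y\leq y_2\}$.

Suppose for a contradiction that $J$ contains both $y_1$ and $y_2$.
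Then $C$ contains a vertical segment that crosses all $k+1$ rows of markers of $\sigma$.
In each row, take the maximal horizontal segment in $C$ through the crossing point.
It has positive length and ends on two vertical edges of $C$.
It lies strictly between two consecutive markers, so its length is less than $|\sigma|/k$.

There are at most $V^2$ pairs of edges and $34V^3$ rows, so some pair occurs in at least $34V$ rows.
The projections of these two edges share an interval of length at least $(34V-1)|\sigma|/k$.
By Invariant~\ref{inv:corridors}, their distance exceeds $|\sigma|/k$.
This contradiction completes the proof of Theorem~\ref{thm:tree}.

\section{Maintaining the components}\label{sec:components}

\begin{theorem}[Main theorem]\label{thm:main}
There is a deterministic Real-RAM data structure that stores a set $S$ of $n$ arbitrary squares in $O(n\log^2n)$ space, supports insertions and deletions in $O(\sqrt n\log^2n)$ worst-case time, and answers pair queries in $O(\log n)$ worst-case time.
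With $\Ot(n)$ space and $\Ot(\sqrt n)$ worst-case update time, it also maintains the number of components of $G(S)$.
\end{theorem}

We first show how to handle $O(\sqrt n)$ updates, starting from a set $S_0$ of size $n$.
We build the tree of Theorem~\ref{thm:tree} and keep its cells fixed.
An inserted square forms a new clique at its home, and a deleted square leaves its clique.
Properties (T1)--(T4) then hold for the current set $S$.

\subsection{Explicit and hidden components}

Let $L_v$ be the set of squares in $S$ that are local to $v$.
The graph $G_v$ has vertex set $L_v$.
Two squares are adjacent in $G_v$ if they belong to the same clique or have a common point in $C_v$.
If $x$ is a child of $v$, then $G_x$ is a subgraph of $G_v$.
At the root, $G_v=G(S)$.

\begin{definition}
A component of $G_v$ is \emph{explicit} if it contains a square whose home is at or above $v$. Otherwise it is \emph{hidden}.
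An explicit component of $G_v$ is \emph{sealed at $v$} if none of its squares has its home at a proper ancestor of $v$.
\end{definition}

By (T3), $G_v$ has $O(\sqrt n)$ explicit components.
At most $s_v$ of them are sealed, where $s_v$ is the number of cliques with home $v$.
There can be $\Theta(n)$ hidden components, but we need not store them at $v$.

\begin{lemma}\label{lem:hidden}
Every hidden component $K$ of $G_v$ is sealed at a unique node, which is strictly below $v$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:home}, all homes in $K$ are strictly below $v$. In particular, $v$ is not a leaf.
Each square of $K$ lies in one child cell and misses the other.
Adjacent squares intersect, so all squares of $K$ lie in the cell of the same child $x$.
They are local to $x$, and all edges of $G_v$ between them belong to $G_x$.
As $G_x$ is a subgraph of $G_v$, the set $K$ is a component of $G_x$.
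It is either sealed at $x$ or hidden, and in the second case we apply induction.
The node at which $K$ is sealed is the highest home in $K$, so it is unique.
\end{proof}

\subsection{Profiles and stacks}

\subparagraph{Profiles.}
A \emph{channel} of a node is a pair $j=(R,u)$, where $R$ is a tile of its cell and $u$ is one of the four axis-parallel unit vectors.
For a set $K$ of squares, let
\[
\reach_j(K)=\max\Bigl\{\langle p,u\rangle : p\in R\cap\bigcup K\Bigr\},
\]
where the maximum of the empty set is $-\infty$.
The \emph{profile} of $K$ at $v$ is the array of values $\reach_j(K)$ over all channels $j$ of nodes at or above $v$.
It has length $O(\log n)$ and includes the profile of $K$ at each ancestor of $v$.
The profile of a union is the coordinatewise maximum of the profiles of its parts.

Let $\sigma\notin L_x$ meet a tile $R$ of $C_x$.
By (T4), $\sigma\cap R=\{p\in R:\langle p,u\rangle\geq\theta\}$ for some channel $j=(R,u)$ and some number $\theta$.
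We fix one such pair $(j,\theta)$ and call it the \emph{front} of $\sigma$ in $R$. For every set $K$,
\begin{equation}\label{eq:front}
\sigma\text{ meets a square of }K\text{ inside }R
\quad\Longleftrightarrow\quad
\reach_j(K)\geq\theta .
\end{equation}

\subparagraph{Stacks.}
Let $x$ be a child of $v$, and let $j=(R,u)$ be a channel of $x$.
The \emph{stack} $j$ consists of the squares in $L_v\setminus L_x$ whose front in $R$ has channel $j$.
We ignore empty stacks.
The \emph{leader} of the stack is a member with the smallest value $\theta$, and we denote this value by $\theta_j$.
Inside $R$, the leader covers every member, so the stack is connected in $G_v$.
Each member meets both child cells of $v$, so its home is at or above $v$.

For each stack, we keep its members in a balanced search tree ordered by $\theta$.
A second search tree lists the cliques that have members in the stack, with the number of such members.
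For each leaf $v$, we keep $L_v$ in a search tree.

\subparagraph{Summaries.}
The \emph{summary} of a node $v$ has three parts.
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item Each explicit component $K$ of $G_v$ has a record. It stores the profile of $K$, and lists the cliques that have a member in $K$ and their home at or above $v$. Each non-empty clique with home $v$ points to the record of its component.
\item For each channel $j$ of a node at or above $v$, an array lists the components sealed at $v$ by increasing $\reach_j$. With each suffix of the array, we store the coordinatewise maximum of its profiles.
\item For each child $x$, every stack of $x$ and every explicit component of $G_x$ points to the explicit component of $G_v$ that contains it, if there is one. For a stack there always is.
\end{enumerate}

\subsection{Repairing a node}

\begin{lemma}[Repair]\label{lem:repair}
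Suppose that the stacks, the sets $L_w$ at the leaves, and all summaries strictly below $v$ are correct.
Then we can compute the summary of $v$ in $O(\sqrt n\log n+s_v\log^2n)$ time.
\end{lemma}

\begin{proof}
Given (S1), we obtain (S2) by $O(\log n)$ sorts and scans, in $O((s_v+1)\log^2n)$ time.
It remains to compute (S1) and (S3).

\subparagraph*{Leaves.}
If $v$ is a leaf, then $|L_v|=O(\sqrt n)$.
The components of the intersection graph of $m$ axis-aligned rectangles can be found in $O(m\log m)$ time~\cite{IA}.
We apply this to the rectangles $\sigma\cap R$ with $\sigma\in L_v$, once for each tile $R$.
Merging the resulting partitions with the cliques gives the components of $G_v$.
Their profiles take $O(\log n)$ time per square.

\subparagraph*{A graph on the components of the children.}
Now let $v$ be internal.
We first define a graph $H^+$ that we use only in the analysis.
For each child $x$, it has a vertex for every component of $G_x$ and for every stack of $x$.
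It also has a vertex for every clique that has its home at or above $v$ and a member in $L_v$. This vertex stands for the members in $L_v$.
There are three kinds of edges.
\begin{enumerate}[label=(E\arabic*),noitemsep]
\item A clique is adjacent to each component or stack that contains one of its members.
\item A stack $j$ of $x$ is adjacent to each component $K$ of $G_x$ with $\reach_j(K)\geq\theta_j$.
\item Two stacks of $x$ with the same tile $R$ are adjacent if their leaders meet inside $R$.
\end{enumerate}
We claim that the components of $H^+$ correspond to those of $G_v$.
Each vertex of $H^+$ is a non-empty set that is connected in $G_v$.
Each edge joins two sets in the same component of $G_v$; for (E2) this follows from~\eqref{eq:front}.

Conversely, every $\sigma\in L_v$ is local to a child and so belongs to some vertex.
Suppose that it belongs to several vertices.
Then one of them is a clique or a stack, or $\sigma$ is local to both children.
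In each case the home of $\sigma$ is at or above $v$, and its clique connects all these vertices by (E1).
Thus $\sigma$ determines one component of $H^+$.

Let $\sigma,\sigma'$ be adjacent in $G_v$. We show that they determine the same component.
If they share a clique whose home is at or above $v$, then they share a vertex of $H^+$.
If they share a clique whose home is strictly below $v$, then they are adjacent in the graph of a child.
Otherwise, they have a common point $p$ in a tile $R$ of a child $x$.
If both are local to $x$, then they are adjacent in $G_x$.
If only $\sigma$ is local to $x$, then $\sigma'$ lies in a stack with tile $R$ whose leader contains $p$, and (E2) applies.
If neither is local to $x$, then they lie in the same stack or (E3) applies.
This proves the claim.
The explicit components of $G_v$ correspond to the components of $H^+$ that contain a clique vertex.

\subparagraph*{Removing the hidden components.}
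For a stack $j$ of a child $x$, let $U_j$ be the union of all components $K$ that are sealed strictly below $x$ and satisfy $\reach_j(K)\geq\theta_j$.
Such a $K$ need not be a component of $G_x$, but it is connected in $G_x$, and it meets the leader inside $C_x$.
Hence $U_j$ lies in the same component of $G_v$ as the stack.
By Lemma~\ref{lem:hidden}, $U_j$ contains every hidden component of $G_x$ that is adjacent to the stack in $H^+$.

We compute only the profile of $U_j$ at $x$.
At each node strictly below $x$, one binary search in (S2) gives the maximum of the relevant profiles.
The sealed components of different nodes may overlap, which does not affect a maximum.
By (T1), this takes $O(\sqrt n\log n)$ time for each of the $O(1)$ stacks.

Let $H$ arise from $H^+$ by deleting the hidden components of both children and adding the following edges.
\begin{enumerate}[label=(E4),noitemsep]
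\item Two stacks $j,j'$ of the same child are adjacent if $\reach_{j'}(U_j)\geq\theta_{j'}$.
\end{enumerate}
By~\eqref{eq:front}, such an edge joins two stacks in the same component of $G_v$.
A deleted vertex was adjacent only to stacks of its own child, and (E4) joins any two of these.
Therefore $H$ and $H^+$ induce the same partition on the vertices of $H$.

\subparagraph*{Computing the summary.}
Every clique vertex is listed in (S1) of a child.
The graph $H$ has $O(\sqrt n)$ vertices, of which $O(1)$ are stacks.
A clique is adjacent to at most one component of each child, so there are $O(\sqrt n)$ edges.
We build $H$ and find its components in $O(\sqrt n\log n)$ time.
This gives the explicit components of $G_v$, their lists of cliques, and the pointers (S3).

Every square of $L_v$ lies in a component of a child.
An explicit component of $G_v$ is thus the union of its explicit child components and the sets $U_j$ of its stacks.
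We obtain its profile as a coordinatewise maximum, in $O(\sqrt n\log n)$ total time.
\end{proof}

\subsection{Answering a pair query}

\begin{lemma}\label{lem:query}
Given $\sigma\in S$, we can find in $O(\log n)$ time a record that uniquely identifies its component in $G(S)$.
\end{lemma}

\begin{proof}
We walk from the home of $\sigma$ to the root.
At each node $x$, we hold the record of the component $K$ of $G_x$ that contains $\sigma$.
If $K$ is hidden, this is its record at the node where it is sealed.
The clique of $\sigma$ provides the first record.
To move from $x$ to its parent $v$, consider the graph $H^+$ of $v$.

\emph{Case 1: $K$ is explicit.}
If $K$ has a pointer in (S3), we follow it.
Otherwise $K$ is isolated in $H^+$, because its possible neighbours are cliques and stacks, and every stack is adjacent to a clique.
Then $K$ is a hidden component of $G_v$ that is sealed at $x$, and we keep its record.

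\emph{Case 2: $K$ is hidden.}
We test whether $\reach_j(K)\geq\theta_j$ for one of the $O(1)$ stacks $j$ of $x$.
The stored profile of $K$ contains these values.
If a test succeeds, we follow the pointer of that stack.
Otherwise $K$ is isolated in $H^+$, and we keep its record.

Each step takes constant time. The record at the root depends only on the component.
\end{proof}

A pair query compares the records of its two squares.

\subsection{Counting the components}

\begin{lemma}\label{lem:bijection}
The components of $G(S)$ correspond one-to-one to the pairs $(w,K)$ such that $K$ is sealed at $w$ and meets no square of $S\setminus L_w$.
\end{lemma}

\begin{proof}
A component of $G(S)$ is sealed at the root or hidden there.
By Lemma~\ref{lem:hidden}, it is sealed at exactly one node, and it meets no other square of $S$.
Conversely, let $K$ be sealed at $w$.
Its squares lie in $C_w$ by Observation~\ref{obs:home}.
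A square of $L_w$ that meets one of them is therefore in $K$.
If no square of $S\setminus L_w$ meets $K$, then $K$ is a component of $G(S)$.
\end{proof}

We extend the summary of each node $w$.
Let $D=O(1)$ be the number of channels of $w$ itself.
Each component $K$ sealed at $w$ gives the point $(\reach_j(K))_j$ with $D$ coordinates, and we store these points in a static range tree~\cite{Bentley}.
It takes $O(s_w\log^Dn)$ time to build and counts the points in an orthant in $O(\log^Dn)$ time.

\begin{lemma}\label{lem:count}
From the extended summaries, we can compute the number of components of $G(S)$ in $\Ot(\sqrt n)$ time.
\end{lemma}

\begin{proof}
Fix a node $w$.
Let $N_w$ consist of the $O(\log n)$ leaders of the stacks of nodes at or above $w$.
None of them is local to $w$.
We claim that, inside $C_w$, they cover every square of $S\setminus L_w$.
Let $p\in\sigma\cap C_w$ with $\sigma\notin L_w$.
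Let $x$ be the highest node at or above $w$ to which $\sigma$ is not local.
Then $x$ is not the root, and $p$ lies in a tile $R$ of $C_x$.
So $\sigma$ belongs to a stack of $x$ with tile $R$, and the leader of that stack contains $p$.

We compute the fronts of the squares of $N_w$ in the tiles of $C_w$.
For each channel $j$ of $w$, let $\tau_j$ be the smallest $\theta$ among these fronts $(j,\theta)$, or $+\infty$ if there is none.
By~\eqref{eq:front}, a component $K$ sealed at $w$ meets no square of $S\setminus L_w$ if and only if $\reach_j(K)<\tau_j$ for all channels $j$ of $w$.
One orthant query counts these components.
We add the counts of all $O(\sqrt n)$ nodes and apply Lemma~\ref{lem:bijection}.
\end{proof}

\subsection{Inserting and deleting a square}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To insert or delete $\sigma$, we search from the root for its home and for all nodes to which it is local.
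By (T2), these nodes lie on $O(1)$ root-to-leaf paths.
We update $L_v$ at their leaves.
At each child of such a node to which $\sigma$ is not local, we update $O(1)$ stacks.
This takes $O(\log^2n)$ time.

The summary of $v$ depends only on the squares in $L_v$.
It therefore suffices to apply Lemma~\ref{lem:repair} to the $O(\log n)$ nodes on these paths, from the bottom up.
By (T3), their values $s_v$ sum to $O(\sqrt n)$, so the update takes $O(\sqrt n\log^2n)$ time.
For global queries, we also rebuild the range trees of these nodes and apply Lemma~\ref{lem:count}, in $\Ot(\sqrt n)$ time.
Lemma~\ref{lem:query} answers pair queries.

\subparagraph*{Preprocessing.}
We build the tree, put every square into its leaves and stacks, and repair every node once.
There are $O(\sqrt n)$ nodes and $\sum_vs_v=O(n)$.
Hence this takes $O(n\log^2n)$ time and space, or $\Ot(n)$ with the range trees.

\subparagraph*{Rebuilding.}
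We lift the limit on the number of updates by global rebuilding~\cite{Overmars}.
While $|S|$ is below a large constant, we rebuild after every update.
Otherwise, a phase that starts with $N$ squares lasts $2\lceil\sqrt N\rceil$ updates.
The active structure handles these updates and all queries, and we record the updates in a log.
During the first half of the phase, we build a new structure for the set as it was at the start of the phase.
Time stamps and delayed removal keep that set available.
During the second half, we apply two logged updates to the new structure per update.
At the end of the phase it is up to date and becomes active, and we release the old structure gradually.
Each structure receives $O(\sqrt N)$ updates, and $n=\Theta(N)$ throughout its lifetime.
Spreading the preprocessing evenly gives the stated worst-case bounds.
\end{proof}

The hypotheses behind our lower bounds concern the Word-RAM.
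Our bounds hold there too, for integer coordinates with $O(\log n)$ bits.
Indeed, each level of the tree multiplies the common denominator and the magnitude of the cell coordinates by at most a constant, so all numbers have $O(\log n)$ bits.

\section{Extensions}\label{sec:extensions}

Any connected union of $O(1)$ squares can be stored by inserting its squares.
Theorem~\ref{thm:main} thus covers axis-aligned rectangles of arbitrary size whose two side lengths are within a constant factor of each other.
It also gives an approximate structure for disks.

\begin{corollary}
Fix $\varepsilon>0$.
Within the bounds of Theorem~\ref{thm:main}, we can answer pair and global queries for a graph on a dynamic set of arbitrary disks.
This graph contains their intersection graph, and is contained in the intersection graph obtained by multiplying all radii by $1+\varepsilon$.
\end{corollary}

\begin{proof}
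For a disk of radius $r$, take a grid of side $\varepsilon r/2$ anchored at its centre.
Replace the disk by the $O(1)$ grid squares that meet it.
Their union is connected, contains the disk, and lies in the enlarged disk.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} has no analogue in $\R^3$.
The \emph{OV hypothesis} states that for every $\delta>0$ there is a $c$ for which the following problem has no $O(N^{2-\delta})$-time algorithm: given two sets of $N$ vectors in $\{0,1\}^{c\log N}$, decide whether a vector of the first is orthogonal to a vector of the second.
It follows from the Strong Exponential Time Hypothesis~\cite{Williams}.
For thin boxes in $\R^3$, which can simulate any graph, hardness of global queries follows from Abboud and Vassilevska Williams~\cite{AVW}, as noted in~\cite{CH}.
We realise the same type of instance with cubes.

\begin{theorem}[Cubes]\label{thm:cubes}
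Let $0<\delta<1$, and consider a data structure for at most $n$ cubes in $\R^3$ with $O(n^{1-\delta})$ amortised update time.
Under the OV hypothesis, it cannot test whether the intersection graph is connected in $O(n^{1-\delta})$ time.
Under the OMv hypothesis, it cannot answer pair queries in $O(n^{\delta/4})$ time.
\end{theorem}

\begin{proof}
Let $M$ be a Boolean $N\times D$ matrix and let $s=(2N+1)D$.
For each entry $M_{ij}=1$, we insert the cube $\alpha_{ij}$ below.
Given $x\in\{0,1\}^D$, we use at most $D$ updates so that $\beta_j$ is present if and only if $x_j=1$:
\begin{align*}
\alpha_{ij}&=[j-D,j]\times[-j-D,-j]\times[2iD,(2i+1)D],\\
\beta_j&=[j,j+s]\times[-j,-j+s]\times[0,s].
\end{align*}
The cubes of row $i$ share the point $(0,-D,2iD)$ and are disjoint from those of other rows.
All cubes $\beta_j$ share the point $(D,0,0)$.
The cubes $\alpha_{ij}$ and $\beta_{j'}$ overlap in the first coordinate exactly when $j\geq j'$, in the second exactly when $j\leq j'$, and always in the third.
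So they intersect exactly when $j=j'$.
Hence the cubes of row $i$ are connected to the cubes $\beta_j$ if and only if $(Mx)_i=1$.
Zero rows and zero vectors can be handled directly, and $n=O(ND)$.

\subparagraph*{Global queries.}
Let the rows of $M$ be the first set of an OV instance, and let $x$ range over the second.
The graph is disconnected exactly when some row is orthogonal to $x$.
We use $O(N\log N)$ operations, which take $\Ot(N^{2-\delta})$ time for every fixed $c$.

\subparagraph*{Pair queries.}
Split an OMv matrix into blocks of at most $D=\lceil N^\delta\rceil$ columns, with one data structure per block.
Each vector requires at most $D$ updates and $N$ pair queries per block.
Including the initial insertions, there are $O(N^2)$ updates and $O(N^3/D)$ queries, with $n=O(N^{1+\delta})$.
The total time is $O(N^{3-\delta^2}+N^{3-\delta/2})$.
\end{proof}

Two questions remain in the plane.
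We do not know whether pair queries alone allow subpolynomial update time for squares.
We also do not know whether $\Ot(\sqrt n)$ is attainable for thin rectangles, where (T3) fails, or for exact connectivity of disks, where (T4) fails.

\end{document}
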